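\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bM}{\overline{M}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\title[Least area minimal surfaces and geometric convergence]{Least area minimal surfaces
and geometric convergence of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperbolic $3$-manifold $M$ of finite volume, let $\boA_1(M)$ be the least area of a
closed embedded minimal surface, non-orientable surfaces being counted twice. Mazet and
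Rosenberg proved that $\boA_1$ is lower semi-continuous under geometric convergence, and
continuous under a non-degeneracy hypothesis. We give a short proof of their theorem. The
analysis of minimal surfaces in cusps and near short geodesics is replaced by an area
estimate that holds in any closed orientable Riemannian $3$-manifold. This estimate is
obtained by minimizing perimeter repeatedly in small balls.
\end{abstract}

\maketitle

\section{Introduction}

Closed minimal surfaces in hyperbolic $3$-manifolds cannot have arbitrarily small area,
because of the Margulis lemma and the monotonicity formula. In their search for good lower
bounds, Mazet and Rosenberg \cite{MR1} studied the following invariant of an orientable
Riemannian $3$-manifold $M$. For a closed connected embedded surface $\Sigma$ of area
$|\Sigma|$, put $a(\Sigma)=|\Sigma|$ if $\Sigma$ is orientable and $a(\Sigma)=2|\Sigma|$
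if it is not. Then
$$
\boA_1(M)=\inf\{a(\Sigma) : \Sigma\subset M \text{ is minimal}\}.
$$
A minimal surface with $a(\Sigma)=\boA_1(M)$ is said to \emph{realize} $\boA_1(M)$. A
minimal surface is \emph{stable-unstable} if its Jacobi operator has lowest eigenvalue
$\lambda_1=0$.

The purpose of this paper is to give a simpler proof of the main result of \cite{MR2}. As
in that paper, a \emph{cusp manifold} is an orientable complete hyperbolic $3$-manifold of
finite volume, compact or not.

\begin{thm*}[Mazet--Rosenberg]
Suppose that the cusp manifolds $M_i$ converge geometrically to the cusp manifold $\bM$.
Then $\boA_1(\bM)$ is realized and
$$
\boA_1(\bM)\le\liminf\boA_1(M_i).
$$
If at least one surface realizing $\boA_1(\bM)$ is not a separating stable-unstable
surface, then
$$
\boA_1(\bM)=\lim\boA_1(M_i).
$$
\end{thm*}

For converging metrics on one closed manifold, the same statement follows quickly from
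\cite{MR1} and Sharp's compactness theorem \cite{Sha}. The problem is therefore to keep
the surfaces realizing $\boA_1(M_i)$ away from the cusps and the short geodesics. For
surfaces that minimize area in a homotopy or isotopy class there are several results of
this kind \cite{Has,HuWa,FaVa}, but a surface realizing $\boA_1$ may be unstable.

The proof in \cite{MR2} has three main steps. Stable surfaces are treated by a
transversality theorem in Meyerhoff's tubes. Surfaces of bounded index are treated by a
maximum principle, proved by blowing up to a minimal lamination. A surface of index one
that comes close to a short geodesic is then excluded by constructing a sweep-out of
smaller area. This last step uses boundary regularity for the Plateau problem, a
perturbation of surfaces with corners, and Song's min-max theorem for piecewise smooth
mean convex domains \cite{So1}.

We remove the first two steps, and we replace the tools of the third by an elementary
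iteration (Lemma~\ref{lem:sweep}). The outcome is Proposition~\ref{prop:area}. It says
that if a separating or non-orientable surface $\Sigma$ realizes $\boA_1$ in a closed
manifold, then
\begin{equation}\label{eq:main}
|\Sigma\cap N|\le|\partial N|+w(N)
\end{equation}
for every smooth open set $N$, where $w(N)$ is the area needed to sweep out $N$. Its proof
involves neither the index nor the curvature of $\Sigma$. When $N$ is the region beyond
depth $t$ in the thin part, the right-hand side is of order $e^{-2t}$, whereas a minimal
surface going from depth $t$ to depth $t+1$ has area at least of order $e^{-t}$ there. So
$\Sigma$ stays at bounded depth. The remaining surfaces, orientable and non-separating,
minimize area in homology and are handled by a direct comparison. It follows that, for
large $i$, the numbers $\boA_1(M_i)$ are \emph{equal} to the values of $\boA_1$ along a
convergent sequence of metrics on one closed manifold (Corollary~\ref{cor:fixed}).

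No result proved in \cite{MR2} is used. Apart from classical facts on minimal surfaces and
sets of finite perimeter, we quote the J\o rgensen--Thurston description of geometric
convergence and three results on closed manifolds (Theorems~\ref{th:JT} and
\ref{th:closed}). All of these are also inputs of the original proof.

Several ideas do come from \cite{MR2}: closing the cusps by solid tori, bounding area from
below with a chain of small balls, and cutting off the part of $\Sigma$ in a tube to get a
cheaper sweep-out. The arguments of Section~\ref{sec:semi} are also theirs. The comparison
of $e^{-t}$ with $e^{-2t}$ is familiar for area minimizers in cusps, see \cite{Rub,PLNPR}.
Sweep-outs of mean convex domains have been obtained by min-max in
\cite{MaNe,Zh1,MR1,So1}, and by mean convex foliations or the level set flow in
\cite{Gro,So2}. Our iteration is modelled on Poincar\'e's balayage and Birkhoff's curve
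shortening, and it compares sets with minimizers in the manner of \cite{ChLi}.

Sections~\ref{sec:hyp} and \ref{sec:minmax} collect the background. The estimate
\eqref{eq:main} is proved in Section~\ref{sec:area} and applied to thin parts in
Section~\ref{sec:excl}. Section~\ref{sec:semi} completes the proof of the theorem.

\subsection*{Preliminary remarks}
Ambient manifolds are connected and orientable. Unless we say otherwise, a minimal surface
is closed, connected and embedded. It is then orientable exactly when it is two-sided; in
particular, a separating surface is orientable. A \emph{slope} on a flat torus is a
primitive homology class, and its length is that of a closed geodesic representing it.

\section{Hyperbolic manifolds}\label{sec:hyp}

\subsection{The tubes and the caps}\label{sec:caps}

We fix a Margulis constant. The (open) thin part of a cusp manifold is a finite disjoint
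union of cusp ends and of round tubular neighborhoods of closed geodesics.

\begin{defn}
A \emph{mean convex tube} is an open subset of a Riemannian $3$-manifold, identified with
the product of the open unit disk and a circle, such that
$$
\Div\frac{\nabla r}{|\nabla r|}>0\quad\text{on }\{r>0\},
$$
where $r$ is the radial coordinate of the disk.
\end{defn}

The tubes of the thin part are examples, since the divergence is $\tanh d+\coth d$ at
distance $d$ from the geodesic.

A cusp end can be turned into a mean convex tube by a standard modification, made as far
out as we wish. Write the end as $T\times(c,\infty)$ with the metric
$e^{-2t}(dx^2+dy^2)+dt^2$. Choose any $t_0>c$ and any slope on the torus $T$. After a
rotation of $(x,y)$, the slope is the translation by $(\ell,0)$. On $T\times(c,t_0+1)$
consider the metric
$$
f_1(t)^2dx^2+f_2(t)^2dy^2+dt^2,
$$
where $f_1,f_2$ are smooth and positive, $f_1'<0$, $f_2'\le0$, and $f_1=f_2=e^{-t}$ for
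$t\le t_0$. Near $t_0+1$ we take $f_1=2\pi(t_0+1-t)/\ell$ and $f_2$ constant. Adding a
circle at $t=t_0+1$ gives a smooth Riemannian solid torus whose meridian is the chosen
slope. It is a mean convex tube because $(f_1f_2)'<0$. We call this operation
\emph{capping} the cusp.

\subsection{The geometric convergence}\label{sec:conv}

Let $M_i\to\bM$ be a geometrically convergent sequence of cusp manifolds. There are then
embeddings $\phi_i$ of larger and larger compact subsets of $\bM$ into $M_i$, with lifts
that converge to the identity of $\HH^3$ smoothly on compact sets. In particular, the
pull-backs $h_i$ of the metrics of $M_i$ converge smoothly on compact sets to the metric
$\bar g$ of $\bM$.

Assume that $\bM$ is not compact. Choose a neighborhood $T\times[-1,\infty)$ of its ends
inside the thin part, with $\bar g=e^{-2t}d\sigma^2+dt^2$, where $(T,d\sigma^2)$ is now a
finite union of flat tori. Put $T_t=T\times\{t\}$, and let $K_t$ be the compact part of
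$\bM$ bounded by $T_t$. The $M_i$ are Dehn fillings of $\bM$ in the following sense (see
\cite[Chapter~5]{Thu} and \cite[Sections~E.1 and E.2]{BePe}).

\begin{thm}[J\o rgensen, Thurston]\label{th:JT}
For large $i$, the closure of $M_i\setminus\phi_i(K_0)$ lies in the thin part of $M_i$.
Each of its components is a solid torus or the product of a torus and a half-line.
\end{thm}

The meridians of these solid tori, seen as slopes on $T$, have lengths tending to
infinity. Indeed, a loop representing a given slope lifts to a path in $\HH^3$ with
distinct endpoints. For large $i$ so does its image under $\phi_i$, which is therefore not
a meridian. And only finitely many slopes have length below a given bound.

\section{The min-max theory}\label{sec:minmax}

In this section $X$ is a closed Riemannian $3$-manifold.

\subsection{Sets of finite perimeter}

We consider sets of finite perimeter in $X$ up to null sets, with the $L^1$ topology. The
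perimeter of $E$ is $P(E)$, and $\partial E$ is the support of the perimeter measure. We
say that $E$ is \emph{minimizing} in an open set $B$ if $P(E)\le P(F)$ whenever
$E\triangle F\Subset B$. The following facts are classical (see \cite{Mag} and
\cite[Chapter~7]{Sim} for the first two).

\begin{itemize}
\item[(P1)] $P$ is lower semi-continuous, its sublevel sets are compact, and
\begin{equation}\label{eq:submod}
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\end{equation}
\item[(P2)] If $E$ is minimizing in $B$, then $\partial E\cap B$ is smooth, embedded and
minimal. If sets $E_k$ minimizing in $B$ converge to $E$, then $E$ is minimizing in $B$,
and every limit in $B$ of points of $\partial E_k$ belongs to $\partial E$.
\item[(P3)] A domain with smooth minimal boundary is minimizing in some neighborhood of
each point.
\end{itemize}
For (P3), recall that a small disk of a minimal surface is strictly stable. It is thus a
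leaf of a local foliation by minimal disks, whose unit normal field is a calibration.

We write $E\sim_bF$ if there is a continuous path of sets $(E_u)_{u\in[0,1]}$ from $E$ to
$F$ with $\sup_uP(E_u)<b$. This relation is symmetric, transitive, and preserved by taking
complements. Define
$$
w(E)=\inf\{b:\emptyset\sim_bE\}.
$$
Using concentric balls, one sees that $w(B)$ tends to $0$ with the radius of a ball $B$.

\begin{lem}\label{lem:move}
If $E\triangle F\subset N$ and $P(E),P(F)<b-w(N)$, then $E\sim_bF$ through subsets of
$E\cup F$.
\end{lem}

\begin{proof}
Take a path $(N_u)$ from $\emptyset$ to $N$ with $\sup_uP(N_u)$ close to $w(N)$. The paths
$E\setminus N_u$ and $F\setminus N_u$ end at the same set. By \eqref{eq:submod}, their
perimeters are at most $\max(P(E),P(F))+P(N_u)$.
\end{proof}

\begin{lem}\label{lem:tube}
Let $\boN\subset X$ be a finite disjoint union of mean convex tubes. Then $\boN$ contains
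no closed minimal surface, and $w(N)\le|\partial N|$ for every smooth open set
$N\Subset\boN$.
\end{lem}

\begin{proof}
The first assertion is the maximum principle, applied at a point of the surface where $r$
is largest. For the second, use the path $N_u=N\cap\{r<u\}$. For almost every $u$, the
tori $\{r=u\}$ are transverse to $\partial N$, and the divergence theorem for
$\nabla r/|\nabla r|$ on $N\cap\{r>u\}$ gives
$$
|N\cap\{r=u\}|\le|\partial N\cap\{r>u\}|.
$$
Hence $P(N_u)\le|\partial N|$ for these $u$, and for all $u$ by lower semi-continuity.
\end{proof}

\subsection{The quantity $\boA_1$ for closed manifolds}

Let $W_X$ be the Almgren--Pitts width associated with the fundamental class of $X$. It is
a min-max of areas over a class of families that does not depend on the metric, so it is a
continuous function of the metric. We need nothing else from its definition.

\begin{thm}\label{th:closed}
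Let $X$ be a closed orientable Riemannian $3$-manifold.
\begin{enumerate}
\item \textup{(Pitts, Zhou)} $\boA_1(X)\le W_X\le w(X)$.
\item \textup{(Mazet--Rosenberg)} $\boA_1(X)$ is realized. Every surface realizing it has
index at most $1$, and if one of them is unstable then $\boA_1(X)=W_X$.
\item \textup{(Sharp)} Let $g_i\to g$ be smoothly converging metrics on $X$, and let
$\Sigma_i$ be $g_i$-minimal surfaces of bounded area and index. A subsequence converges as
varifolds to $m\Sigma$, where $\Sigma$ is a $g$-minimal surface and $m$ is a positive
integer. If $m=1$, the convergence is smooth.
\end{enumerate}
\end{thm}

The first inequality of (1) is the min-max theorem of \cite{Pit}, in which non-orientable
components have even multiplicity by \cite[Proposition~6.1]{Zh1}. The second is the
discretization theorem \cite[Theorem~5.1]{Zh2}. Item (2) is contained in
\cite[Theorems~A and B]{MR1}, and item (3) is \cite[Theorems~2.3 and A.6]{Sha}.

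Finally, minimizing mass in a non-zero homology class, with coefficients in $\Z$ or
$\Z/2$, produces smooth embedded minimal surfaces, which are orientable in the first case
(see \cite{Fed} and \cite[Section~4]{MR1}). This has the following consequence.
\begin{itemize}
\item[(H)] An integral $2$-cycle with non-zero class in $H_2(X,\Z)$ has mass at least
$\boA_1(X)$. A closed connected embedded surface $S$ that does not separate $X$ satisfies
$a(S)\ge\boA_1(X)$, whether or not it is minimal.
\end{itemize}

\section{An area estimate}\label{sec:area}

\subsection{A sweeping lemma}

The next lemma takes the place of min-max theory in domains with boundary.

\begin{lem}\label{lem:sweep}
Let $Z$ be a closed Riemannian $3$-manifold and $Y\subsetneq Z$ a compact domain with
smooth minimal boundary. Assume that every orientable minimal surface contained in $Y$ has
area at least $b$. If $D\subset Y$ and $P(D)<b$, then there is a set $U$ such that
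$$
D\subset U\subset Y,\qquad P(U)\le P(D),
$$
and $U\sim_b\emptyset$ through subsets of $Y$.
\end{lem}

\begin{proof}
By (P3), we can choose finitely many small open balls $B$ such that $Y$ is minimizing in
each $B$, $w(B)<b-P(D)$, and the concentric balls $B'$ of half the radius cover $Z$.
Repeat them periodically to form a sequence $B_1,B_2,\dots$

Put $E_0=Y$. Using (P1), let $E_{k+1}$ have least perimeter among the sets $E$ with
\begin{equation}\label{eq:compet}
D_k\subset E\subset E_k,\qquad\text{where }D_0=D\text{ and }
D_k=E_k\setminus B_k\text{ for }k\ge1.
\end{equation}
The sets $E_k$ decrease, and $P(D)\ge P(E_1)\ge P(E_2)\ge\cdots$. We take $U=E_1$. For
$k\ge1$ we have $E_k\triangle E_{k+1}\subset B_k$, so Lemma~\ref{lem:move} gives
$E_k\sim_bE_{k+1}$ through subsets of $Y$. It remains to prove that $E_k$ is empty for
large $k$.

If $F\subset E_k$, then $F\cup E_{k+1}$ satisfies \eqref{eq:compet}. So
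$P(F\cup E_{k+1})\ge P(E_{k+1})$, and \eqref{eq:submod} gives $P(F\cap E_{k+1})\le P(F)$.
By induction,
\begin{equation}\label{eq:cut}
P(F\cap E_k)\le P(F)\qquad\text{for all $F\subset Y$ and all $k$.}
\end{equation}

We claim that, for $k\ge1$, the set $E_{k+1}$ is minimizing in $B_k$ without any
constraint. Let $F\triangle E_{k+1}\Subset B_k$. Then $F\setminus Y\Subset B_k$, so
$P(F\cup Y)\ge P(Y)$, and \eqref{eq:submod} gives $P(F\cap Y)\le P(F)$. Moreover
$F\cap E_k$ satisfies \eqref{eq:compet}. Together with \eqref{eq:cut}, this proves the
claim:
$$
P(E_{k+1})\le P(F\cap E_k)\le P(F\cap Y)\le P(F).
$$

The sets $E_k$ converge to $E_\infty=\bigcap_kE_k$. Each ball occurs infinitely often, so
by (P2) the set $E_\infty$ is minimizing in all of them. Any component of
$\partial E_\infty$ would then be a two-sided minimal surface in $Y$ of area at most
$P(D)<b$. So $\partial E_\infty$ is empty. Since $Y\ne Z$, it follows that
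$E_\infty=\emptyset$.

By (P2) again, $\partial E_{k+1}$ misses $B_k'$ for all large $k$. As the volume of
$E_{k+1}$ tends to $0$, we get $E_{k+1}\cap B_k'=\emptyset$ for all large $k$. The sets
$E_k$ decrease and the balls $B'$ cover $Z$, so $E_k$ is empty one period later.
\end{proof}

\subsection{The area in an open set}

\begin{prop}\label{prop:area}
Let $X$ be a closed Riemannian $3$-manifold and let $\Sigma$ realize $\boA_1(X)$. Assume
that $\Sigma$ is separating or non-orientable. Then, for every smooth open set
$N\subset X$,
$$
|\Sigma\cap N|\le|\partial N|+w(N).
$$
\end{prop}

\begin{proof}
Put $b=a(\Sigma)=\boA_1(X)$ and suppose that the inequality fails. We show that
$\emptyset\sim_bX$. This gives $w(X)<\boA_1(X)$, contrary to Theorem~\ref{th:closed}(1).

Assume first that $\Sigma$ separates $X$ into two compact domains $Y_1$ and $Y_2$. Then
$$
P(Y_j\setminus N)\le b-|\Sigma\cap N|+|\partial N|<b-w(N).
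$$
Lemma~\ref{lem:sweep} gives sets $U_j\sim_b\emptyset$ with
$Y_j\setminus N\subset U_j\subset Y_j$ and $P(U_j)<b-w(N)$. The sets $U_1$ and
$X\setminus U_2$ agree outside $N$. So, using Lemma~\ref{lem:move} for the middle step,
$$
\emptyset\sim_bU_1\sim_bX\setminus U_2\sim_bX.
$$

Assume now that $\Sigma$ is non-orientable. Cutting $X$ along $\Sigma$ gives a compact
manifold $Y$ whose boundary is connected, minimal and of area $b$. Two copies of $Y$ form
a Riemannian double cover $\pi:Z\to X$, and $\pi$ maps the interior of $Y$ isometrically
onto $X\setminus\Sigma$. By the maximum principle, a minimal surface in $Y$ either equals
$\partial Y$ or lies in the interior, in which case it projects to an embedded minimal
surface of $X$. So $Y$ satisfies the hypothesis of Lemma~\ref{lem:sweep}. The set
$D=Y\setminus\pi^{-1}(N)$ has
$$
P(D)\le b-2|\Sigma\cap N|+|\partial N|<b-w(N).
$$
Let $U$ be given by the lemma. On subsets of $Y$, the map $\pi$ preserves the $L^1$
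distance and does not increase perimeter. Hence $\emptyset\sim_b\pi(U)$ and
$P(\pi(U))<b-w(N)$. Since $\pi(U)$ contains $X\setminus N$, Lemma~\ref{lem:move} gives
$\pi(U)\sim_bX$.
\end{proof}

\section{An exclusion property}\label{sec:excl}

In this section $\bM$ is not compact, and we use the notation of Section~\ref{sec:conv}.

\subsection{The fillings}

We first fix the origin of the coordinate $t$ and two constants $\rho$ and $A$. These
choices depend only on $\bM$.

Let $n$ be a large integer and $\rho=1/(4n)$. Translate $t$ so that the minimum of the
injectivity radius of $\bM$ on $T\times[0,1]$ is $2\rho$. Along the cusps, the injectivity
radius decays like $e^{-t}$ and the area of $T_t$ like $e^{-2t}$. Thus
$|T_0|_{\bar g}=O(\rho^2)$ as $n\to\infty$. We fix $n$ so large that $T\times[-1,\infty)$
lies in the thin part and
\begin{equation}\label{eq:rho}
|T_0|_{\bar g}<\rho/16.
\end{equation}
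Next, fix a Morse function on $K_0$ that attains its maximum exactly on $T_0$. Let $A$ be
four times the supremum of the $\bar g$-perimeters of its sublevel sets.

\begin{defn}
A \emph{filling} is a closed Riemannian $3$-manifold $(X,g)$ that contains $K_2$ as a
smooth submanifold and has the following properties.
\begin{itemize}
\item[(F1)] On $K_2$, the metric $g$ is hyperbolic and $\frac14\bar g\le g\le4\bar g$. Its
injectivity radius is larger than $\rho$ on $T\times[0,1]$.
\item[(F2)] The components of the closure of $X\setminus K_0$ are solid tori. Their
meridians, seen as slopes on $(T_1,\bar g)$, are longer than $4A$.
\item[(F3)] This closure is contained in a finite disjoint union $\boN$ of mean convex
tubes.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:excl}
In a filling $X$, every surface realizing $\boA_1(X)$ is contained in $K_1$.
\end{prop}

\begin{proof}
Areas are measured with $g$; on $K_2$ they differ from $\bar g$-areas by a factor at most
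$4$. The Morse function gives a path from $\emptyset$ to $K_0$ with perimeters at most
$A$. By Lemma~\ref{lem:tube}, $w(X\setminus K_0)\le|T_0|\le A$. Continuing from $K_0$ to
$X$ by complements, we obtain
\begin{equation}\label{eq:A}
\boA_1(X)\le w(X)\le A.
\end{equation}

Suppose that $\Sigma$ realizes $\boA_1(X)$ and contains a point $p\notin K_1$. By Sard's
theorem and \eqref{eq:rho}, there is $s<0$ close to $0$ such that $T_s$ is transverse to
$\Sigma$ and $N=X\setminus K_s$ satisfies $N\Subset\boN$ and $|\partial N|<\rho/4$. Let
$S$ be the component of $\Sigma\cap\overline N$ containing $p$. By Lemma~\ref{lem:tube},
$S$ has non-empty boundary. This boundary lies in $T_s$, so $S$ meets $T_t$ for every
$t\in[0,1]$.

For $j=1,\dots,n$, take the ball of radius $\rho$ centered at a point of $S$ where
$t=(j-\frac12)/n$. By (F1), it is an embedded hyperbolic ball contained in the slab
$T\times(\frac{j-1}n,\frac jn)$. These balls are disjoint and miss $\partial S$. By the
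monotonicity formula in $\HH^3$, the area of $S$ in each of them is at least $\pi\rho^2$.
Hence
\begin{equation}\label{eq:lower}
|S|\ge n\pi\rho^2=\frac{\pi\rho}4>2|\partial N|.
\end{equation}
Since $w(N)\le|\partial N|$ by Lemma~\ref{lem:tube}, this contradicts
Proposition~\ref{prop:area} if $\Sigma$ is separating or non-orientable.

So $\Sigma$ is orientable and non-separating, and $[\Sigma]\ne0$ in $H_2(X,\Z)$. Let $V$
be the component of $\overline N$ containing $S$. It is a solid torus, and the class of
$\partial S$ in $H_1(\partial V,\Z)$ is a multiple of its meridian.

If this multiple is not zero, then by (F2) the cycle $S\cap T_t$ has $\bar g$-length
larger than $4A$ for almost every $t\in[0,1]$. The coarea formula gives $|S|>A$, contrary
to \eqref{eq:A}.

If it is zero, then $[S]=0$ in $H_2(V,\partial V,\Z)$, because $H_2(V,\Z)=0$. The
connected surface $S$ therefore separates $V$, and it bounds a domain together with a
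region of $\partial V$. Replacing $S$ by this region turns $\Sigma$ into a homologous
integral cycle of mass at most $|\Sigma|-|S|+|\partial N|$. By \eqref{eq:lower}, this is
less than $\boA_1(X)$, contrary to (H).
\end{proof}

\subsection{The reduction to a fixed manifold}

\begin{cor}\label{cor:fixed}
Let $M_i\to\bM$ be a convergent sequence of cusp manifolds. There are a closed manifold
$X$ and smoothly converging metrics $g_i\to g$ on $X$ such that
$$
\boA_1(X,g)=\boA_1(\bM)\qquad\text{and}\qquad
\boA_1(X,g_i)=\boA_1(M_i)\quad\text{for large }i.
$$
Moreover $(X,g)$ contains $(K_2,\bar g)$ isometrically, and $\boA_1(X,g)$ and
$\boA_1(\bM)$ are realized by the same surfaces, all contained in $K_1$.
\end{cor}

\begin{proof}
For a metric $h$ on $K_2$, let $\alpha(h)$ be the infimum of $a(\Sigma)$ over the
$h$-minimal surfaces contained in $K_1$. By Proposition~\ref{prop:excl}, a filling whose
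metric on $K_2$ is $h$ has $\boA_1=\alpha(h)$.

Put $M_\infty=\bM$ and $h_\infty=\bar g$. For large $i$, identify $K_3$ with its image
under $\phi_i$. By Section~\ref{sec:conv}, the following holds for all large $i$,
including $i=\infty$: if we cap all the cusps of $M_i$ outside $K_3$, along long enough
slopes, we get a filling. Indeed, (F1) holds because $h_i\to\bar g$. Property (F2) follows
from Theorem~\ref{th:JT} and the remark after it. In (F3) we take for $\boN$ the thin part
of $M_i$ with its cusps capped.

Fix such an $i$, and let $\Sigma$ be any minimal surface in $M_i$. Since $\Sigma$ is
compact, we can do the capping away from it. Then $\Sigma$ is a minimal surface in a
filling. Hence $a(\Sigma)\ge\alpha(h_i)$, and by Proposition~\ref{prop:excl} equality
forces $\Sigma\subset K_1$. Since $K_1\subset M_i$, we conclude that
$\boA_1(M_i)=\alpha(h_i)$ and that every surface realizing it lies in $K_1$.

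Now let $(X,g)$ be one filling obtained by capping $\bM$ outside $K_3$. Let
$\chi:X\to[0,1]$ be smooth, equal to $1$ on $K_2$ and supported in the interior of $K_3$.
The metrics $g_i=\chi h_i+(1-\chi)g$ converge smoothly to $g$. For large $i$, the tori
$T_t$ with $-1\le t\le3$ are still strictly mean convex for $g_i$. So $(X,g_i)$ is a
filling, with $\boN=X\setminus K_{-1}$. Thus $\boA_1(X,g_i)=\alpha(h_i)$ and
$\boA_1(X,g)=\alpha(\bar g)$. In both $(X,g)$ and $\bM$, the realizing surfaces are the
$\bar g$-minimal surfaces $\Sigma\subset K_1$ with $a(\Sigma)=\alpha(\bar g)$.
\end{proof}

\section{The semi-continuity study}\label{sec:semi}

\subsection{The case of a fixed manifold}

\begin{prop}\label{prop:fixed}
Let $g_i\to g$ be smoothly converging metrics on a closed $3$-manifold $X$. Then
$\boA_1(X,g)\le\liminf\boA_1(X,g_i)$. If $\boA_1(X,g)$ is realized by a surface that is
not both separating and stable-unstable, then $\boA_1(X,g)=\lim\boA_1(X,g_i)$.
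\end{prop}

\begin{proof}
For the first assertion, pass to a subsequence along which $\boA_1(X,g_i)$ tends to its
lower limit, which we may assume finite. Let $\Sigma_i$ realize $\boA_1(X,g_i)$. By items
(2) and (3) of Theorem~\ref{th:closed}, a further subsequence converges to some $m\Sigma$.
If $m=1$, the convergence is smooth and $a_g(\Sigma)=\lim a_{g_i}(\Sigma_i)$. If $m\ge2$,
then
$$
a_g(\Sigma)\le m|\Sigma|_g=\lim|\Sigma_i|_{g_i}\le\lim a_{g_i}(\Sigma_i).
$$
In both cases $\boA_1(X,g)\le a_g(\Sigma)\le\lim\boA_1(X,g_i)$.

Now let $\Sigma$ be a realizing surface as in the second assertion. There are three cases.
\begin{itemize}
\item If $\Sigma$ does not separate, then $\boA_1(X,g_i)\le a_{g_i}(\Sigma)$ by (H), and
$a_{g_i}(\Sigma)\to a_g(\Sigma)$.
\item If $\Sigma$ separates and $\lambda_1>0$, its Jacobi operator is invertible. The
implicit function theorem gives $g_i$-minimal surfaces converging smoothly to $\Sigma$.
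\item If $\Sigma$ separates and $\lambda_1<0$, items (1) and (2) of
Theorem~\ref{th:closed} give $\boA_1(X,g_i)\le W_{(X,g_i)}\to W_{(X,g)}=\boA_1(X,g)$.
\end{itemize}
In each case $\limsup\boA_1(X,g_i)\le\boA_1(X,g)$.
\end{proof}

\subsection{The proof of the theorem}

If $\bM$ is compact, then $\phi_i$ is a diffeomorphism for large $i$. The theorem follows
from Theorem~\ref{th:closed}(2) and from Proposition~\ref{prop:fixed} applied to
$h_i\to\bar g$.

Otherwise, take $X$ and $g_i\to g$ from Corollary~\ref{cor:fixed}. Since $\boA_1(X,g)$ is
realized, so is $\boA_1(\bM)$, by the same surfaces in $K_1$. Such a surface has the same
Jacobi operator in $X$ and in $\bM$. It separates one of these manifolds exactly when it
separates the other, because in both of them each component of the complement of $K_2$ is
attached along a single torus. So the hypothesis of the second part of the theorem passes
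from $\bM$ to $(X,g)$. As $\boA_1(\bM)=\boA_1(X,g)$ and $\boA_1(M_i)=\boA_1(X,g_i)$ for
large $i$, Proposition~\ref{prop:fixed} gives both conclusions. \qed

\end{document}
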